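\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\rank}{rank}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}

\begin{document}
\title[Real toric varieties of types $C$ and $D$]{A short computation of the cohomology groups of real toric varieties of types $C$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Kaji and Park determined the integral cohomology groups of the real toric varieties associated to the Weyl chambers of types $C_n$ and $D_n$.
We give a short proof of their theorem, the same for both types, by passing to an Alexander dual that is a union of two products.
\end{abstract}

\maketitle
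\tableofcontents

\section{Introduction}

The Weyl chambers of a root system of type $R$ form a complete fan, which is non-singular with respect to the co-weight lattice. We write $X^\R_R$ for the real locus of the corresponding toric variety.

The mod $2$ Betti numbers of $X^\R_R$ are the entries of the $h$-vector of the fan \cite{DJ}. The rational ones are more delicate. Define the Euler numbers $a_k$ and the Springer numbers $b_k$ by
\[
\sum_{k\ge0}a_k\frac{x^k}{k!}=\sec x+\tan x,
\qquad
\sum_{k\ge0}b_k\frac{x^k}{k!}=\frac1{\cos x-\sin x}.
\]
Henderson \cite{Hen} treated type $A$, and Choi, Park and Park \cite{CPP} treated type $B$:
\[
\beta^r(X^\R_{A_n};\Q)=\binom{n+1}{2r}a_{2r},
\qquad
\beta^r(X^\R_{B_n};\Q)=\binom{n}{2r}b_{2r}+\binom{n}{2r-1}b_{2r-1}.
\]
Here and below, a term is omitted when the lower index of its binomial coefficient is negative or exceeds the upper one. The Betti numbers for the exceptional types are found in \cite{CCK,CYY}.

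This paper gives a new proof of the result for the two remaining classical types.

\begin{theorem}[Choi--Kaji--Park \cite{CKP}]\label{thm:main}
Put $s_m=2^m-1$ and $t_m=(m-2)2^{m-1}+1$. Then
\begin{align*}
\beta^r(X^\R_{C_n};\Q)&=\binom n{2r-2}2^{2r-2}s_{n-2r+2}\,a_{2r-2}+\binom n{2r}(2b_{2r}-2^{2r}a_{2r}) &&(n\ge3),\\
\beta^r(X^\R_{D_n};\Q)&=\binom n{2r-4}2^{2r-4}t_{n-2r+4}\,a_{2r-4}+\binom n{2r}(2b_{2r}-2^{2r}a_{2r}) &&(n\ge4).
\end{align*}
Every torsion element in the integral cohomology of these varieties has order at most $2$.
\end{theorem}

By the universal coefficient theorem, this statement and the $h$-vector together determine the integral cohomology groups.

The only earlier proof known to us is that of \cite{CKP}. It starts from a general formula which reduces the problem to certain subcomplexes of the Coxeter complex, spanned by ``odd'' rays. These are sorted by a case analysis and shrunk by Quillen's fiber lemma. Their cohomology is then obtained from the known homology of two rank-selected posets by a Mayer--Vietoris induction, carried out once for each type.

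We start from the same formula, but look instead at the union of the cones spanned by \emph{even} rays. In coordinates this set is a disjoint union of two products,
\[
(F\times\R^m)\ \sqcup\ (U\times Z).
\]
A dimension count shows that each factor has cohomology in a single degree, and the two products give the two terms in Theorem~\ref{thm:main}. The types $C$ and $D$ differ only in whether a point of $Z$ must have at least one or at least two zero coordinates. After the general formula, we need only Alexander duality, the K\"unneth formula, one exact sequence and a count of cells. No poset topology and no induction are used.

Several ingredients have precedents. Alexander duality between odd and even subcomplexes was used for real toric manifolds associated to graphs in \cite{CP15,PPP}. For Coxeter fans, the conclusion of Lemma~\ref{lem:duality}(2) in the cases we need also follows from the shellability of type-selected subcomplexes \cite{Bj}. The series $1/\cosh x$ for subsets of even size appears in \cite{Hen}. Finally, the $2^{2r-1}$ orthants met by $U$ are the counterparts of the $2^{2r-1}$ joins glued in \cite{CKP}. The simplification comes from the product decomposition, Lemma~\ref{lem:locus}.

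\section{Real toric varieties associated to Weyl chambers}

Consider a root system of type $R$ in $\R^n$, with root lattice $M$. The co-weight lattice $N$ is the dual of $M$. Let $\Sigma_R$ be the fan of Weyl chambers, and identify each ray with its primitive generator in $N$. The rays of a chamber are its fundamental co-weights. The underlying simplicial sphere $K_R$ is the Coxeter complex. It is polytopal, hence shellable, because $\Sigma_R$ is the normal fan of the convex hull of a generic orbit of the Weyl group.

The columns of the characteristic matrix of $X^\R_R$ are the rays modulo $2N$. Its row space therefore consists of the functions $v\mapsto(u,v)\bmod 2$, one for each $u\in M/2M$. Given $u$, call a ray $v$ \emph{even} or \emph{odd} according to the parity of $(u,v)$, and let $K_u$ be the full subcomplex of $K_R$ on the odd rays. Coefficients are integers unless indicated, and $\widetilde H^{-1}(\emptyset)=\widetilde H_{-1}(\emptyset)=\Z$.

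The following formula holds for every real toric manifold with a shellable fan; we state it for $X^\R_R$. Its first assertion goes back to Suciu and Trevisan (see \cite{Su}) and to \cite{CP17}.

\begin{theorem}[{Cai--Choi \cite[Theorem~1.1]{CC}}]\label{thm:CC}
Let $G^i=\bigoplus_{u\in M/2M}\widetilde H^{i-1}(K_u)$. Then $H^i(X^\R_R)$ and $G^i$ have the same rank and isomorphic odd torsion. For $k\ge1$, the number of $\Z/2^{k+1}$-summands of $H^i(X^\R_R)$ equals the number of $\Z/2^k$-summands of $G^i$.
\end{theorem}

We shall work with compactly supported cohomology $H^*_c$. All spaces to which we apply it are locally closed finite unions of relatively open polyhedral cones. Say that such a space $Y$ is \emph{$p$-concentrated} if $H_c^p(Y)$ is free and $H_c^j(Y)=0$ for $j\ne p$, and then put $\rho(Y)=\rank H^p_c(Y)$. Thus $\R^p$ is $p$-concentrated with $\rho=1$, and the empty set is $p$-concentrated for every integer $p$. We use two standard facts.
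\begin{itemize}
\item The product of a $p$-concentrated and a $q$-concentrated space is $(p+q)$-concentrated, and $\rho$ is multiplicative. This is the K\"unneth formula.
\item If $Y$ is $p$-concentrated, then $\rho(Y)=(-1)^p\chi_c(Y)$. The Euler characteristic $\chi_c$ is additive, and an open $k$-cell contributes $(-1)^k$.
\end{itemize}

Now let $\Sigma$ be any complete simplicial fan in $\R^n$, with each ray labeled even or odd in any manner. Its \emph{even locus} is the union of the cones that have no odd ray, including the zero cone.

\begin{lemma}\label{lem:duality}
Let $E$ be the even locus of $\Sigma$, and let $K$ be the full subcomplex on the odd rays.
\begin{enumerate}
\item $H_c^{n-i}(E)\cong\widetilde H_{i-1}(K)$ for all $i$.
\item If every maximal cone has exactly $p$ even rays, then $E$ is $p$-concentrated.
\end{enumerate}
\end{lemma}

\begin{proof}
Each point of $\R^n$ is, in a unique way, a positive combination of the rays of a cone. It lies outside $E$ exactly when an odd ray occurs. Shrinking the coefficients of the even rays to zero and then rescaling gives a deformation retraction of $\R^n\setminus E$ onto $K$. So (1) is Alexander duality \cite[\S3.3]{Hat} for $E\cup\{\infty\}\subset S^n$.

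In (2) we have $\dim E=p$ and $\dim K=n-p-1$. Hence the group in (1) vanishes both for $i<n-p$ and for $i>n-p$. For $i=n-p$ it is the top homology group of $K$, which is free.
\end{proof}

Write $E_u$ for the even locus of $\Sigma_R$ with the parities given by $u$. Suppose that $H_c^*(E_u)$ is free for every $u$. By Lemma~\ref{lem:duality}(1) and the universal coefficient theorem, $\widetilde H^{i-1}(K_u)\cong H_c^{n-i}(E_u)$. Theorem~\ref{thm:CC} then shows that the torsion of $H^*(X^\R_R)$ is annihilated by $2$, and that
\begin{equation}\label{eq:betti}
\beta^i(X^\R_R;\Q)=\sum_{u\in M/2M}\rank H_c^{n-i}(E_u).
\end{equation}

\section{Types $C_n$ and $D_n$}

Put $d=1$ in type $C$ and $d=2$ in type $D$. We allow any $n\ge d$. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\R^n$ and $[n]=\{1,\dots,n\}$. The roots are $\pm\varepsilon_i\pm\varepsilon_j$ $(i<j)$, together with $\pm2\varepsilon_i$ in type $C$. In both types
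\[
M=\Bigl\{u\in\Z^n\Bigm|\sum u_i\text{ is even}\Bigr\},
\qquad
N=\Z^n+\Z\eta,\quad\text{where }\eta=\tfrac12(1,\dots,1).
\]

For a permutation $\sigma$ of $[n]$ and signs $\mu\in\{\pm1\}^n$, put
\[
v_k=\sum_{j=1}^k\mu_{\sigma(j)}\varepsilon_{\sigma(j)},\qquad w=\tfrac12v_n,\qquad w'=v_{n-1}-w.
\]
The chambers are the cones with rays $v_1,\dots,v_{n-1},w$ in type $C$, and with rays $v_1,\dots,v_{n-2},w',w$ in type $D$. Given $x\in\R^n$, choose $\sigma$ and $\mu$ so that the numbers $c_k=\mu_{\sigma(k)}x_{\sigma(k)}$ satisfy $c_1\ge\dots\ge c_n\ge0$. Then $x$ lies in the corresponding chamber, and its expansion in the rays is
\begin{equation}\label{eq:expand}
x=\sum_{k=1}^{n-d}(c_k-c_{k+1})v_k+
\begin{cases}
2c_n\,w&\text{in type }C,\\
(c_{n-1}-c_n)\,w'+(c_{n-1}+c_n)\,w&\text{in type }D.
\end{cases}
\end{equation}

To $u\in M/2M$ we attach the set $S=\{i\mid u_i\text{ is odd}\}$, which has even size, and the sign $\delta=(-1)^{(u,\eta)}$. The pair $(S,\delta)$ determines $u$, since $\eta$ and the $\varepsilon_i$ generate $N$. There are $2^n$ classes $u$ and $2^n$ such pairs, so this is a bijection. As $w=\eta-\sum_{\mu_i=-1}\varepsilon_i$, the parities are
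\begin{equation}\label{eq:parity}
(u,v_k)\equiv|S\cap\{\sigma(1),\dots,\sigma(k)\}|\pmod 2,
\qquad
(-1)^{(u,w)}=\delta\prod_{i\in S}\mu_i.
\end{equation}

Call $y\in\R^{2r}$ \emph{paired} if every value occurs an even number of times among $|y_1|,\dots,|y_{2r}|$. Let $P_r$ be the set of paired points, and let $P_r^{>0}=P_r\cap\R_{>0}^{2r}$. For $r,m\ge0$ and $\delta=\pm1$, define
\begin{align*}
F_r^\delta&=\{y\in P_r\mid\delta\,y_1\cdots y_{2r}\ge0\},\\
U_r^\delta&=\{y\in P_r\mid\delta\,y_1\cdots y_{2r}<0\},\\
Z_m&=\{z\in\R^m\mid z\text{ has at least $d$ zero coordinates}\}.
\end{align*}
An empty product is $1$, so $F_0^+$ and $U_0^-$ are points, while $F_0^-$ and $U_0^+$ are empty.

\begin{lemma}\label{lem:locus}
Let $u$ correspond to $(S,\delta)$, with $|S|=2r$ and $m=n-2r$. Write $x\in\R^n$ as $(y,z)\in\R^{2r}\times\R^m$, where $y$ consists of the coordinates indexed by $S$. Then
\[
E_u=(F_r^\delta\times\R^m)\ \sqcup\ (U_r^\delta\times Z_m).
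\]
\end{lemma}

\begin{proof}
A point $x$ lies in $E_u$ if and only if every ray with a non-zero coefficient in \eqref{eq:expand} is even. In both types, this is equivalent to the following two conditions.
\begin{enumerate}
\item[(a)] $v_k$ is even for every $k<n$ with $c_k>c_{k+1}$.
\item[(b)] $w$ is even, or $x$ has at least $d$ zero coordinates.
\end{enumerate}
In type $C$ this is immediate. In type $D$, the ray $w$ occurs unless $x$ has at least two zero coordinates. The ray $w'$ occurs exactly when $c_{n-1}>c_n$. In that case $w$ occurs too, and $w,w'$ are both even if and only if $w$ and $v_{n-1}=w+w'$ are.

By \eqref{eq:parity} and because $|S|$ is even, (a) says that every level set of $i\mapsto|x_i|$ meets $S$ in an even number of elements. In other words, $y$ is paired. Assume this. If $y$ has a zero coordinate, then it has at least two, so (b) holds and $y\in F_r^\delta$. Otherwise $\mu_i$ is the sign of $x_i$ for all $i\in S$, and \eqref{eq:parity} shows that $w$ is even if and only if $y\in F_r^\delta$. In either case, (b) says that $y\in F_r^\delta$ or $z\in Z_m$.
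\end{proof}

For example, in type $C_3$ with $S=\{1,2\}$ and $\delta=1$, the set $E_u$ is the union of the plane $x_1=x_2$ and the line $x_1+x_2=x_3=0$.

\begin{lemma}\label{lem:concentrated}
The spaces $F_r^\delta$ and $U_r^\delta$ are $r$-concentrated, and $Z_m$ is $(m-d)$-concentrated.
\end{lemma}

\begin{proof}
For $r=0$ or $m<d$, the space in question is a point or empty. In the other cases we apply Lemma~\ref{lem:duality}(2).

By Lemma~\ref{lem:locus}, $F_r^\delta$ is the even locus in type $D_{2r}$ for the pair $([2r],\delta)$. By \eqref{eq:parity}, the even rays of any chamber are $v_2,v_4,\dots,v_{2r-2}$ and exactly one of $w,w'$, since $w+w'=v_{2r-1}$ is odd. There are $r$ of them.

By \eqref{eq:expand}, $Z_m$ is the even locus of the fan of type $C_m$, if we label as even the rays with at most $m-d$ non-zero coordinates. Every chamber has $m-d$ such rays.

Finally, $U_r^\delta$ is a topological disjoint union of copies of $P_r^{>0}$, one in each open orthant on which $\delta\,y_1\cdots y_{2r}<0$. Taking logarithms gives $P_r^{>0}\cong\R\times E$, where $E\subset\R^{2r}/\R(1,\dots,1)$ consists of the points in which every coordinate value occurs an even number of times. This is the even locus of the fan of type $A_{2r-1}$, if the ray $\sum_{i\in I}\varepsilon_i$ is given the parity of $|I|$. Every chamber has one ray for each size $|I|=1,\dots,2r-1$, hence $r-1$ even rays. So $E$ is $(r-1)$-concentrated, and $U_r^\delta$ is $r$-concentrated.
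\end{proof}

The ranks can now be found by counting cells.

\begin{lemma}\label{lem:ranks}
For all $r,m\ge0$,
\[
\sum_{\delta=\pm1}\rho(U_r^\delta)=2^{2r}a_{2r},
\qquad
\sum_{\delta=\pm1}\rho(F_r^\delta)=2b_{2r}-2^{2r}a_{2r},
\qquad
\rho(Z_m)=\begin{cases}s_m&\text{in type }C,\\ t_m&\text{in type }D.\end{cases}
\]
\end{lemma}

\begin{proof}
Sorting the coordinates by size divides $P_r^{>0}$ into open cells, with one $k$-cell for each ordered partition of $[2r]$ into $k$ non-empty blocks of even size. A point of $P_r$ is specified by its set of zero coordinates, signs for the remaining $2j$ coordinates, and a point of $P_j^{>0}$. Hence
\[
\sum_{r\ge0}\chi_c(P_r^{>0})\frac{x^{2r}}{(2r)!}=\sum_{k\ge0}(1-\cosh x)^k=\frac1{\cosh x},
\qquad
\sum_{r\ge0}\chi_c(P_r)\frac{x^{2r}}{(2r)!}=\frac{\cosh x}{\cosh2x}.
\]
Replacing $x$ by $\sqrt{-1}\,x$ turns these series into the even parts of $\sec x+\tan x$ and of
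\[
\frac1{\cos x-\sin x}=\frac{\cos x+\sin x}{\cos2x}.
\]
Thus $\chi_c(P_r^{>0})=(-1)^ra_{2r}$ and $\chi_c(P_r)=(-1)^rb_{2r}$. The first two formulas follow, because $U_r^+\sqcup U_r^-$ consists of $2^{2r}$ copies of $P_r^{>0}$, and $F_r^\delta=P_r\setminus U_r^\delta$.

The complement of $Z_m$ in $\R^m$ consists of $2^m$ open $m$-cells and, in type $D$, a further $m2^{m-1}$ open $(m-1)$-cells. So $(-1)^m\chi_c(Z_m)$ equals $1-2^m=-s_m$ in type $C$, and $1-2^m+m2^{m-1}=t_m$ in type $D$. Now use $\rho(Z_m)=(-1)^{m-d}\chi_c(Z_m)$.
\end{proof}

\begin{proposition}\label{prop:Eu}
Let $u$ correspond to $(S,\delta)$, with $|S|=2r$ and $m=n-2r$. Then
\[
H_c^{n-i}(E_u)\cong
\begin{cases}
\Z^{\rho(F_r^\delta)}&(i=r),\\
\Z^{\rho(U_r^\delta)\rho(Z_m)}&(i=r+d),\\
0&(\text{otherwise}).
\end{cases}
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:locus}, $F_r^\delta\times\R^m$ is a closed subset of $E_u$ with complement $U_r^\delta\times Z_m$. This gives an exact sequence
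\[
\cdots\to H_c^j(U_r^\delta\times Z_m)\to H_c^j(E_u)\to H_c^j(F_r^\delta\times\R^m)\to H_c^{j+1}(U_r^\delta\times Z_m)\to\cdots.
\]
By Lemma~\ref{lem:concentrated}, the closed part is $(n-r)$-concentrated and the open part is $(n-r-d)$-concentrated. The connecting map raises the degree, so it is zero. The two parts contribute in different degrees, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:Eu}, every $H_c^*(E_u)$ is free. Hence the torsion of $H^*(X^\R_R)$ is annihilated by $2$, and \eqref{eq:betti} applies. Summing over the pairs $(S,\delta)$ with Lemma~\ref{lem:ranks}, we obtain
\[
\sum_i\beta^i(X^\R_R;\Q)\,q^i
=\sum_{0\le2r\le n}\binom n{2r}\Bigl((2b_{2r}-2^{2r}a_{2r})\,q^r+2^{2r}a_{2r}\,\rho(Z_{n-2r})\,q^{r+d}\Bigr).
\]
In type $C$ we have $d=1$ and $\rho(Z_m)=s_m$, and in type $D$ we have $d=2$ and $\rho(Z_m)=t_m$. Comparing coefficients gives the two formulas.
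\end{proof}

\end{document}
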